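\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title[Optimal range and stability of periodic solutions]{Optimal frequency range, uniqueness and stability of periodic measure-valued solutions to the nonlocal continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ha, Hwang, Thieullen and Yoon constructed periodic measure-valued solutions for a class of nonlocal continuity equations describing coupled oscillators with a narrow distribution of frequencies, and asked whether these solutions are unique and stable. Under the same structural hypotheses, we prove existence in a larger explicit range of frequencies. We show that this range is optimal for the class, including its constant, in the limit of weak coupling. When the frequency enters the velocity additively, the periodic solution of small diameter is unique, is carried by a Lipschitz graph, and is exponentially stable with asymptotic phase, in the whole interior of our range. The same holds for general fields under a bound on a mixed derivative. Without such a bound, uniqueness and asymptotic stability can fail for arbitrarily narrow distributions. Finally, on the circle we obtain partially locked periodic solutions with no support or moment condition on the frequencies.
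\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A large population of coupled oscillators can settle on a common rhythm even though its members have different natural frequencies. In the mean-field description, the population is a probability measure $\mu_t(dx,d\omega)$, where $x\in\R$ is the lifted phase and $\omega\in\R$ is the natural frequency. It evolves by the nonlocal continuity equation
\begin{equation}\label{eq}
\partial_t\mu+\partial_x(F[\mu]\mu)=0,\qquad (t,x,\omega)\in\R_+\times\R^2 .
\end{equation}
The $\omega$-marginal $\nu$ of $\mu_t$ is conserved. For the Kuramoto model, rotational symmetry turns a locked state into an equilibrium in a moving frame, and its stability has been studied with transport distances in \cite{CCHKK,MP}. The Winfree model \cite{AS} has no such symmetry, and its locked states are periodic orbits which change shape as they rotate.

For finitely many Winfree oscillators, Oukil, Kessi and Thieullen \cite{OKT} constructed these orbits under an integral condition called the synchronization hypothesis. Lyapunov stability was proved in \cite{OTK}. Oukil treated abstract finite systems in \cite{O1}, and obtained exponential stable manifolds and stable limit cycles for sufficiently small $C^1$ perturbations of identical oscillators in \cite{O2}. The closest work to ours is that of Ha, Hwang, Thieullen and Yoon \cite{HHTY}. By a fixed point theorem in $CAT(0)$ spaces, they proved that \eqref{eq} has a periodic solution when the support of $\nu$ is short compared with the coupling strength $\kappa$. They left uniqueness and stability open. We use their notion of periodicity.

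\begin{definition}
Let $\tau(x,\omega):=(x+2\pi,\omega)$. A weak solution $\mu\in C([0,\infty);\mathcal P_2(\R^2))$ of \eqref{eq} is \emph{periodic} if $\mu_{t+T}=\tau_\sharp\mu_t$ for some $T>0$ and all $t$. This relation extends it to $t\in\R$. It is a \emph{Lipschitz graph solution} if $\mu_t=(G_t\otimes\Id)_\sharp\nu$, where the functions $G_t:\Supp(\nu)\to\R$ are uniformly Lipschitz.
\end{definition}

The question studied here is the following.
\begin{quote}
``How wide may the distribution of frequencies be for a periodic solution to exist, and when is that solution unique and attracting?''
\end{quote}
The fields of \cite{HHTY} are described by $\kappa$ and four constants $A,B,I,M$, recalled in Section \ref{sec:2}. We prove that a periodic solution exists whenever all frequencies lie within
\[
\rho_*=\frac{\kappa A^2B^2}{16\pi^2IM}\,e^{-4\pi\kappa I/A}
\]
of their mean (Theorem \ref{T1}). The prefactor is optimal for every admissible choice of $A,B,I,M$, and a factor decaying exponentially in $\kappa$ cannot be avoided in general (Theorem \ref{T2}). The questions of uniqueness and asymptotic stability have a negative answer under the hypotheses of the main theorem of \cite{HHTY} alone (Proposition \ref{Pnon}). They have a positive answer, with an explicit rate and basin, under one more regularity condition, which is automatic for the Winfree and Kuramoto models (Theorem \ref{T3}). On the circle we can also drop the assumption that $\nu$ has bounded support (Theorem \ref{T4}).

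The proofs start from a change of the phase variable, of Floquet type, after which the synchronized motion attracts at a constant rate. The dispersion estimate of \cite{OKT,HHTY} then becomes an autonomous Riccati inequality. We define the Poincar\'e section by an auxiliary trajectory, in the spirit of \cite{O1}, so that the classical Schauder--Tychonoff theorem applies. For stability we compare two solutions after a change of time. This idea goes back to Borg \cite{Borg}; see also \cite{MS}. We carry it out in the uniform norm and without linearizing, since $F$ is only Lipschitz in $\mu$.

Section \ref{sec:2} contains the hypotheses and the main results. Section \ref{sec:3} gives the dispersion estimate, which is used for existence in Section \ref{sec:4} and for regularity and stability in Section \ref{sec:5}. The counterexamples are in Section \ref{sec:6}, and Section \ref{sec:7} lists what remains open.

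\section{Preliminaries}\label{sec:2}

In this section, we fix the framework, recall the result of \cite{HHTY}, and state our theorems.

\subsection{A sufficient framework $(\mathcal A)$}
Except in Theorem \ref{T4}, the measure $\nu$ has compact support $\Omega$, of diameter $\gamma$, and mean $\omega_c$. We fix $\rho>0$ such that
\begin{equation}\label{rho}
\Omega\subset[\omega_c-\rho,\omega_c+\rho].
\end{equation}
Any $\rho\ge\gamma$ will do, and any $\rho\ge\gamma/2$ if $\nu$ is symmetric. Let $\mathcal P_2^\nu$ be the set of $\mu\in\mathcal P_2(\R^2)$ with $\omega$-marginal $\nu$, and let $W_1$ be the Wasserstein distance for the metric $|x-x'|+|\omega-\omega'|$. We write $x_c[\mu]:=\int x\,d\mu$, and $\diam_x\mu$ for the diameter of the projection of $\Supp(\mu)$ on the $x$-axis. Put
\[
f(s):=F[\delta_s\otimes\nu](s,\omega_c),\qquad b(s):=(\partial_xF[\delta_s\otimes\nu])(s,\omega_c).
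\]
For positive $A,B,I,M,\kappa$, the class $\mathcal F^\nu_{A,B,I,M}(\kappa)$ of \cite{HHTY} is defined by the following conditions, for all $\mu,\mu'\in\mathcal P_2^\nu$.
\begin{itemize}
\item $(\mathcal A_1)$ For $\alpha=0,1$, $x\in\R$ and $\omega\in\Omega\cup\{\omega_c\}$,
\[
|\partial_x^\alpha F[\mu](x,\omega)-\partial_x^\alpha F[\mu'](x,\omega)|\le\kappa MW_1(\mu,\mu').
\]
\item $(\mathcal A_2)$ $F[\mu]\in C^2(\R^2)$, with $|\partial_xF[\mu]|\le\kappa I$, $|\partial_x^2F[\mu]|\le\kappa I$ and $|\partial_\omega F[\mu]|\le I$.
\item $(\mathcal A_3)$ $F[\tau_\sharp\mu](x+2\pi,\omega)=F[\mu](x,\omega)$.
\item $(\mathcal A_4)$ $f\ge A$.
\item $(\mathcal A_5)$ $\int_0^{2\pi}b(s)f(s)^{-1}ds\le-\kappa B$.
\end{itemize}
In \cite{HHTY}, $(\mathcal A_1)$ is written for $\omega\in\Omega$ and is also applied at $\omega_c$, so we have included that point. Only for uniqueness and stability, we add one more condition.
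\begin{itemize}
\item $(\mathcal A_6)$ There is $L\ge0$ such that, for $x,x'\in\R$ and $\omega$ in the convex hull of $\Omega$,
\[
|\partial_\omega F[\mu](x,\omega)-\partial_\omega F[\mu'](x',\omega)|\le L\max\{|x-x'|,W_1(\mu,\mu')\}.
\]
\end{itemize}
Additive fields $F[\mu](x,\omega)=\omega+H[\mu](x)$ have $L=0$. The hypothesis of the same name in \cite[Section 6]{HHTY}, read on the convex hull of $\Omega$, gives $L=M+\kappa I$.

\subsection{Collection of parameters and constants}
The statements involve
\begin{equation}\label{const}
\begin{gathered}
\lambda:=\frac{\kappa AB}{2\pi},\qquad k:=\frac{\kappa I}{A},\qquad
\rho_0:=\frac{\lambda^2}{4\kappa IM},\qquad \rho_*:=\rho_0e^{-4\pi k},\\
D_*:=\frac{\lambda e^{-2\pi k}}{\kappa M},\qquad d_*:=\frac{\lambda e^{-3\pi k}}{\kappa M},\qquad
d_\rho:=d_*\Big(1-\sqrt{1-\rho/\rho_*}\Big).
\end{gathered}
\end{equation}
The proofs also use
\[
P:=e^{\pi k},\qquad m:=\kappa M(1+2k),\qquad \hat m:=\kappa Me^{3\pi k}=\lambda/d_* .
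\]
Since $e^{3\pi k}\ge P(1+2\pi k)\ge1+\pi k+2\pi kP$, we have
\begin{equation}\label{mhat}
m+k\kappa M+4kP\kappa M\le\hat m .
\end{equation}
For $\rho\le\rho_*$, a direct computation gives
\begin{equation}\label{root}
2PI\rho-\lambda d_\rho+\frac{\hat m}{2}d_\rho^2=0,\qquad \lambda-\hat md_\rho=\lambda\sqrt{1-\rho/\rho_*}.
\end{equation}

\subsection{Previous results}
The main theorem of \cite{HHTY} (Theorem 2.3 there) assumes $(\mathcal A_1)$--$(\mathcal A_5)$ and three inequalities between $\kappa$, $\gamma$ and a number $D>0$. It gives a positively invariant set containing a periodic solution. The measures in this set satisfy $\diam_x\mu\le D$ and have conditional measures that are Lipschitz in $\omega$. The two inequalities required in \cite[Proposition 4.1]{HHTY} already imply
\[
\kappa(M+I)D^2+2I\gamma\le\lambda e^{-2\pi k}D .
\]
Hence that theorem applies only when
\begin{equation}\label{old}
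D<D_*\qquad\text{and}\qquad\gamma\le\frac{\lambda^2e^{-4\pi k}}{8\kappa I(M+I)}=\frac{M}{2(M+I)}\,\rho_* .
\end{equation}

We rely on two standard results. The first is well-posedness, by Dobrushin's argument \cite{Dob}. Since $F$ is Lipschitz in $(x,\omega,\mu)$, each $\mu_0\in\mathcal P_2^\nu$ generates a unique global solution. It is the image of $\mu_0$ under the flow of the characteristic system
\[
\dot X=F[\mu_t](X,\omega),\qquad\dot\omega=0,
\]
and two solutions satisfy $W_1(\mu_t,\mu_t')\le e^{Ct}W_1(\mu_0,\mu_0')$. The second is the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

\subsection{Description of main results}
No smallness of $\kappa$ is assumed in the theorems below.

\begin{theorem}[Existence]\label{T1}
Let $F\in\mathcal F^\nu_{A,B,I,M}(\kappa)$ and $\rho\le\rho_*$.
\begin{enumerate}
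\item There is a positively invariant set $\mathcal C\subset\mathcal P^\nu_2$ which contains every $\mu$ with $\diam_x\mu\le D_*$. Every solution starting in $\mathcal C$ satisfies $\diam_x\mu_t\le d_\rho$ for all large $t$.
\item There is a periodic solution $\mu^*$ with $\diam_x\mu_t^*\le d_\rho<D_*$ for all $t$.
\item If $\rho<\frac{M}{M+I}\rho_*$, every periodic solution in $\mathcal C$ is a Lipschitz graph solution.
\end{enumerate}
\end{theorem}

For fixed $A,B,I,M$, let $\rho_c(\kappa)$ be the supremum of those $\rho$ for which \eqref{eq} has a periodic solution for every $\nu$ satisfying \eqref{rho} and every $F\in\mathcal F^\nu_{A,B,I,M}(\kappa)$. By Lemma \ref{L1} below, the class is empty unless $AB\le2\pi\min\{I,M\}$.

\begin{theorem}[Optimality]\label{T2}\leavevmode
\begin{enumerate}
\item Whenever $AB\le2\pi\min\{I,M\}$, we have $\rho_*\le\rho_c(\kappa)\le\rho_0$ for all $\kappa>0$. In particular,
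\[
\lim_{\kappa\to0}\frac{\rho_c(\kappa)}{\kappa}=\frac{A^2B^2}{16\pi^2IM}.
\]
\item For $(A,B,I,M)=(1,2\pi,5,15)$ and $\kappa\ge32$, we have $\rho_c(\kappa)\le5e^{-\kappa}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness and stability]\label{T3}
Let $F\in\mathcal F^\nu_{A,B,I,M}(\kappa)$ satisfy $(\mathcal A_6)$. Suppose that $\rho<\rho_*$ and
\[
\sigma:=\lambda\sqrt{1-\rho/\rho_*}-e^{\pi k}L\rho>0 .
\]
\begin{enumerate}
\item Up to translation in time, $\mu^*$ is the only periodic solution in $\mathcal C$. It is a Lipschitz graph solution, $\mu_t^*=(G_t\otimes\Id)_\sharp\nu$.
\item There is $C>0$ with the following property. Let $\mu_0\in\mathcal C$, and let $\epsilon_0$ be the maximum of $|x-G_0(\omega)|$ on $\Supp(\mu_0)$. Then there is $\theta\in\R$ with $|\theta|\le C\epsilon_0$ such that
\[
\sup_{(x,\omega)\in\Supp(\mu_t)}|x-G_{t+\theta}(\omega)|\le C\epsilon_0e^{-\sigma t},\qquad t\ge0 .
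\]
\end{enumerate}
\end{theorem}

No regularity of $\mu_0$ in $\omega$ is required. The last estimate bounds every Wasserstein distance between $\mu_t$ and $\mu^*_{t+\theta}$, as well as the fibered distance of \cite{HHTY}.

\begin{remark}
In the regime \eqref{old}, all three parts of Theorem \ref{T1} apply with $\rho=\gamma$, and $\mathcal C$ contains the invariant set of \cite{HHTY}. Thus the periodic solution found there is always a graph, without the additional regularity and twist hypotheses of \cite[Corollary 6.1]{HHTY}. For symmetric $\nu$, the admissible diameter $\gamma$ is multiplied by at least $4(1+I/M)$. If \eqref{old} holds, $\kappa\le1$ and $L=M+\kappa I$, then Lemma \ref{L1} gives $e^{\pi k}L\gamma\le\lambda^2/(8\kappa I)\le\lambda/8$. So Theorem \ref{T3} applies in that whole regime, with $\sigma\ge\lambda/2$.
\end{remark}

For the last result, let $\T:=\R/2\pi\mathbb Z$, let $\nu$ be any Borel probability measure on $\R$, and let $\omega_c$ be any real number. Let $\mathcal P^\nu(\T\times\R)$ be the set of probability measures with $\omega$-marginal $\nu$. In the definition of $W_1$ we now use the distance on $\T$.

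\begin{theorem}[Unbounded frequencies]\label{T4}
Suppose that $F$ satisfies $(\mathcal A_1)$, $(\mathcal A_2)$, $(\mathcal A_4)$ and $(\mathcal A_5)$ on $\mathcal P^\nu(\T\times\R)$. Suppose also that, for some $\rho>0$, the mass $\varepsilon:=\nu(\{|\omega-\omega_c|>\rho\})$ satisfies
\begin{equation}\label{tail}
\pi\varepsilon<d_*,\qquad \rho\le\Big(1-\frac{\pi\varepsilon}{d_*}\Big)^2\rho_* .
\end{equation}
Then \eqref{eq} has a nonconstant solution on $\T\times\R$ with $\mu_{t+T}=\mu_t$ for some $T>0$. Its part with $|\omega-\omega_c|\le\rho$ is carried by an arc of length at most $d_*<1$, which turns once around $\T$ in each period.
\end{theorem}

For instance, \eqref{tail} holds with $\rho=\rho_*/4$ if $\int|\omega-\omega_c|\,d\nu\le\rho_*d_*/(8\pi)$, by Markov's inequality.

\subsection{An explicit example}
Consider the kinetic Winfree field
\[
F[\mu](x,\omega)=\omega-\kappa\sin x\int(1+\cos y)\,\mu(dy,d\omega'),\qquad\omega_c=1 .
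\]
Here $f(s)=1-\kappa\sin s\,(1+\cos s)$ and $b=f'-\kappa\sin^2s$. If $\kappa<4/(3\sqrt3)$, then $f>0$ and $1/f(s)+1/f(-s)\ge2$. So we may take
\[
A=1-\tfrac{3\sqrt3}{4}\kappa,\qquad B=\pi,\qquad I=2,\qquad M=1,\qquad L=0 .
\]
Theorems \ref{T1} and \ref{T3} give an exponentially stable locked state for every $\nu$, discrete or not, with $\rho<\kappa A^2e^{-8\pi\kappa/A}/32$. Theorem \ref{T4} gives a partially locked periodic state for any law rescaled to be sufficiently narrow, such as a Gaussian or a Cauchy law. Partial locking was observed numerically in \cite{AS}. For Cauchy laws it was studied through the Ott--Antonsen reduction in \cite{PM}.

\section{Dispersion estimate of the characteristics}\label{sec:3}

In this section, we introduce the new phase variable and prove Theorem \ref{T1}(1). We assume $\rho\le\rho_*$ in Sections \ref{sec:3}--\ref{sec:5}.

\subsection{An adapted phase variable}
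By $(\mathcal A_1)$--$(\mathcal A_3)$, the functions $f$ and $b$ are Lipschitz and $2\pi$-periodic. Define
\[
T_0:=\int_0^{2\pi}\frac{ds}{f},\qquad\Lambda:=-\frac1{T_0}\int_0^{2\pi}\frac bf\,ds,\qquad
p(x):=c_0\exp\Big(-\int_0^x\frac{b+\Lambda}{f}\,ds\Big).
\]
The function $p$ is $C^1$ and $2\pi$-periodic. We choose $c_0$ so that $\min p=1$.

\begin{lemma}\label{L1}
We have $\lambda\le\Lambda\le\kappa\min\{I,M\}$, $|p'|\le2kp$ and $1\le p\le P$.
\end{lemma}

\begin{proof}
Since $T_0\le2\pi/A$, $(\mathcal A_5)$ gives $\Lambda\ge\lambda$. Since $|b|\le\kappa I$, we have $\Lambda\le\kappa I$, and therefore $|p'|/p\le2k$. By $(\mathcal A_1)$,
\[
|f(s')-F[\delta_s\otimes\nu](s',\omega_c)|\le\kappa M|s'-s| ,
\]
so that $|f'-b|\le\kappa M$ almost everywhere. As $\int_0^{2\pi}f'/f=0$, this gives $\Lambda T_0=\int_0^{2\pi}(f'-b)/f\le\kappa MT_0$.

For the probability measure $ds/(T_0f)$ on $[0,2\pi]$, the function $b$ has mean $-\Lambda$ and variance at most $(\kappa I)^2$. The Cauchy--Schwarz inequality yields
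\[
\log\max p\le\frac12\int_0^{2\pi}\frac{|b+\Lambda|}{f}\,ds\le\frac{T_0\kappa I}{2}\le\pi k. \qedhere
\]
\end{proof}

The new variable is $\xi=\Phi(x):=\int_0^xp(s)\,ds$. It satisfies
\[
|x-x'|\le|\Phi(x)-\Phi(x')|\le P|x-x'|,\qquad\Phi(x+2\pi)=\Phi(x)+\Phi(2\pi).
\]
The characteristics solve $\dot\xi=U[\mu_t](\xi,\omega)$, where $U[\mu](\xi,\omega):=p(x)F[\mu](x,\omega)$. We decompose
\[
U[\mu](\xi,\omega)=V[\mu](\xi)+E[\mu](\xi,\omega),\qquad V[\mu](\xi):=U[\mu](\xi,\omega_c),
\]
and we set $w_\mu(\xi):=W_1(\mu,\delta_x\otimes\nu)$. Moving each $(y,\omega)$ to $(x,\omega)$ shows that
\begin{equation}\label{w}
w_\mu(\xi)\le\int|\xi-\Phi(y)|\,\mu(dy,d\omega).
\end{equation}
In particular, if $\Phi(y)\in[\ell,r]$ for all $(y,\omega)\in\Supp(\mu)$, then
\begin{equation}\label{wint}
w_\mu\le r-\ell\ \text{ on }[\ell,r],\qquad\int_\ell^rw_\mu(\xi)\,d\xi\le\frac{(r-\ell)^2}{2}.
\end{equation}

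\begin{lemma}\label{L2}
Let $\mu,\mu'\in\mathcal P_2^\nu$, $\xi\in\R$ and $|\omega-\omega_c|\le\rho$.
\begin{enumerate}
\item $|\partial_\xi V[\mu](\xi)+\Lambda|\le m\,w_\mu(\xi)$.
\item $|V[\mu]-V[\mu']|\le P\kappa MW_1(\mu,\mu')$ and $|\partial_\xi V[\mu]-\partial_\xi V[\mu']|\le mW_1(\mu,\mu')$.
\item $|E[\mu](\xi,\omega)|\le PI\rho$ and $|\partial_\xi E[\mu](\xi,\omega)|\le2kI\rho+2I\sqrt{\kappa\rho}$.
\item If $w_\mu(\xi)\le d_*$, then $V[\mu](\xi)-PI\rho\ge A/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\partial_\xi V[\mu]=\frac{p'}{p}F[\mu](x,\omega_c)+\partial_xF[\mu](x,\omega_c).
\]
So (2) follows from $(\mathcal A_1)$ and Lemma \ref{L1}. For the measure $\delta_x\otimes\nu$, the right-hand side equals $(p'/p)f+b=-\Lambda$ at the point $x$. Hence (2) implies (1).

For (3), write $E=pg$ with $g(x):=F[\mu](x,\omega)-F[\mu](x,\omega_c)$. Then $|g|\le I\rho$ and $|g''|\le2\kappa I$. As in Landau's inequality, Taylor's formula at $x\pm h$ gives $|g'|\le I\rho/h+\kappa Ih$. We take $h=\sqrt{\rho/\kappa}$ and use $\partial_\xi E=(p'/p)g+g'$.

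For (4), the bound $\lambda\le\kappa\min\{I,M\}$ gives
\[
\kappa Md_*=\lambda e^{-3\pi k}\le Ake^{-3\pi k}\le\frac A{25},\qquad PI\rho\le\frac{\lambda^2e^{-3\pi k}}{4\kappa M}\le\frac{A}{100}.
\]
It remains to use $F[\mu](x,\omega_c)\ge A-\kappa Mw_\mu(\xi)$ and $p\ge1$.
\end{proof}

\subsection{A Riccati inequality}
Let $\mu$ be a solution whose initial support lies in $\{\ell(0)\le\Phi(x)\le r(0)\}$. Define two barriers by
\begin{equation}\label{bar}
\dot\ell=V[\mu_t](\ell)-PI\rho,\qquad\dot r=V[\mu_t](r)+PI\rho .
\end{equation}
They exist for all $t\ge0$, because $V[\mu_t]$ is locally Lipschitz and has at most linear growth. By Lemma \ref{L2}(3) and the comparison principle for scalar equations, the support of $\mu_t$ lies in $\{\ell(t)\le\Phi(x)\le r(t)\}$. By Lemma \ref{L2}(1) and \eqref{wint}, the width $y:=r-\ell$ satisfies
\begin{equation}\label{ric}
\dot y=2PI\rho+\int_\ell^r\partial_\xi V[\mu_t]\,d\xi\le q(y):=2PI\rho-\lambda y+\frac m2y^2 .
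\end{equation}
Let $\mathcal D(\mu)$ be the diameter of the support of $\mu$ in the variable $\xi$, and put
\[
\mathcal C:=\{\mu\in\mathcal P_2^\nu:\mathcal D(\mu)\le\lambda/m\}.
\]

\begin{proposition}\label{Pdisp}
If $d\in[d_\rho,\lambda/m]$ and $y(0)\le d$, then $y(t)\le d$ for all $t\ge0$. In particular, $\mathcal C$ is positively invariant. There is $t_0>0$ such that every solution starting in $\mathcal C$ satisfies $\mathcal D(\mu_t)\le d_\rho$ for $t\ge t_0$. For a periodic solution in $\mathcal C$, this holds for all $t$.
\end{proposition}

\begin{proof}
Since $m<\hat m$, \eqref{root} gives $q(d_\rho)<0$. The function $q$ decreases on $[0,\lambda/m]$, so $q\le q(d_\rho)<0$ on $[d_\rho,\lambda/m]$. The assertions follow from \eqref{ric}, with $t_0=\lambda/(m|q(d_\rho)|)$, and from $\mathcal D(\tau_\sharp\mu)=\mathcal D(\mu)$.
\end{proof}

We have $\diam_x\mu\le\mathcal D(\mu)\le P\diam_x\mu$ and $PD_*=\lambda e^{-\pi k}/(\kappa M)\le\lambda/m$. This proves Theorem \ref{T1}(1).

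\section{Existence of periodic solutions}\label{sec:4}

In this section, we use the lower barrier as a clock to define a Poincar\'e map.

\subsection{Proof of Theorem \ref{T1}(2)}
Consider
\[
K:=\big\{\mu\in\mathcal P_2^\nu:\Supp(\mu)\subset[0,\Phi^{-1}(d_\rho)]\times\Omega\big\}.
\]
This set is nonempty and convex. It is compact for weak convergence, which is metrized on $K$ by $W_1$.

For $\mu_0\in K$, solve \eqref{bar} with $\ell(0)=0$ and $r(0)=d_\rho$. Proposition \ref{Pdisp} gives $r-\ell\le d_\rho$ at all times. Hence $\dot\ell\ge A/2$, by \eqref{wint} and Lemma \ref{L2}(4). So there is a unique $T=T(\mu_0)>0$ with $\ell(T)=\Phi(2\pi)$. On the support of $\mu_T$ we have $\Phi(2\pi)\le\Phi(x)\le\Phi(2\pi)+d_\rho$. Therefore
\[
\Pi(\mu_0):=(\tau^{-1})_\sharp\mu_{T(\mu_0)}
\]
belongs to $K$.

The map $(t,\mu_0)\mapsto\mu_t$ is continuous. By Lemma \ref{L2}(2), so is $(t,\mu_0)\mapsto\ell(t)$. Since $\dot\ell\ge A/2$, the time $T$ is continuous in $\mu_0$, and hence $\Pi$ is continuous. By the Schauder--Tychonoff theorem, $\Pi$ has a fixed point $\mu_0^*$. Uniqueness for \eqref{eq} and $(\mathcal A_3)$ then give $\mu^*_{t+T}=\tau_\sharp\mu_t^*$ for all $t$. Finally, $\diam_x\mu_t^*\le r-\ell\le d_\rho$. \qed

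\subsection{Proof of Theorem \ref{T4}}
We treat the oscillators in the tails as a bounded perturbation, as is done for the finite Kuramoto model in \cite{BW}.

\medskip
\noindent$\bullet$ Step A (The phase space): The set $\mathcal P^\nu(\T\times\R)$ is tight and closed, hence weakly compact. On this set $W_1\le\pi$, and $W_1$ metrizes weak convergence. Indeed, let $\mu_n\to\mu$ weakly, and choose $R$ with $\nu(\{\pm R\})=0$. The restrictions to $\{|\omega|\le R\}$ have equal masses and converge weakly on a compact set. The remaining parts can be coupled at cost at most $\pi\nu(\{|\omega|>R\})$. Thus $W_1(\mu_n,\mu)\to0$. Dobrushin's argument applies in this space, and Lemmas \ref{L1} and \ref{L2} hold with the same proofs. In particular $d_*<1$.

\medskip
\noindent$\bullet$ Step B (The Poincar\'e map): Put $d:=d_*-\pi\varepsilon$ and $\Omega_\rho:=[\omega_c-\rho,\omega_c+\rho]$. Regarding $[0,\Phi^{-1}(d)]$ as an arc, define
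\[
K:=\big\{\mu\in\mathcal P^\nu(\T\times\R):\mu\big([0,\Phi^{-1}(d)]\times\Omega_\rho\big)\ge1-\varepsilon\big\}.
\]
This set is nonempty, convex and compact. For $\mu_0\in K$, solve \eqref{bar} with $\ell(0)=0$ and $r(0)=d$. Almost all characteristics with $\omega\in\Omega_\rho$ have lifts that stay between the barriers. The other oscillators contribute at most $\pi\varepsilon$ to $w_{\mu_t}$. Hence \eqref{ric} is replaced by
\[
\dot y\le q(y)+m\pi\varepsilon y\le2PI\rho-\hat md\,y+\frac{\hat m}{2}y^2 .
\]
Since $2PI\rho_*=\hat md_*^2/2$, condition \eqref{tail} says that the right-hand side is nonpositive at $y=d$. Thus $y\le d$ at all times. It follows that $w_{\mu_t}(\ell)\le d+\pi\varepsilon=d_*$, and so $\dot\ell\ge A/2$.

Define $T(\mu_0)$ by $\ell(T)=\Phi(2\pi)$. As before, $\mu_0\mapsto\mu_{T(\mu_0)}$ is a continuous self-map of $K$, and it has a fixed point. The arc $\Phi^{-1}([\ell,\ell+d])$ has length at most $d_*$ and turns once in each period. It carries mass at least $1-\varepsilon>1/2$, so the solution is not constant. \qed

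\section{Regularity, uniqueness and stability}\label{sec:5}

In this section, we prove Theorem \ref{T1}(3) and Theorem \ref{T3}. We write $d:=d_\rho$. By \eqref{root} and Lemma \ref{L1},
\begin{equation}\label{aux}
2PI\rho+\frac m2d^2\le\lambda d,\qquad\text{and hence}\qquad2kI\rho\le k\kappa Md .
\end{equation}
Suppose that $(\mathcal A_6)$ holds. We have $E=p\int_{\omega_c}^\omega\partial_\omega F$, and $p$ is $2k$-Lipschitz as a function of $\xi$. Therefore, for $\omega\in\Omega$,
\begin{equation}\label{Elip}
|E[\mu](\xi,\omega)-E[\mu'](\xi',\omega)|\le L_0\max\{|\xi-\xi'|,W_1(\mu,\mu')\},
\end{equation}
where $L_0:=k\kappa Md+PL\rho$.

\subsection{Periodic graph measures}

\begin{proposition}\label{Pgraph}
Under the hypotheses of Theorem \ref{T1}(3), or those of Theorem \ref{T3}, every periodic solution in $\mathcal C$ is a Lipschitz graph solution.
\end{proposition}

\begin{proof}
By Proposition \ref{Pdisp}, $\mathcal D(\mu_t)\le d$ for all $t\in\R$. Let $\xi$ lie between two phases of the support of $\mu_t$, so that $w_{\mu_t}(\xi)\le d$. Lemma \ref{L2}, \eqref{aux}, \eqref{mhat} and \eqref{root} give
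\[
\partial_\xi U[\mu_t](\xi,\omega)\le-\lambda+(m+k\kappa M)d+2I\sqrt{\kappa\rho}\le-\lambda\sqrt{1-\rho/\rho_*}+2I\sqrt{\kappa\rho}.
\]
If $(M+I)\rho<M\rho_*$, the last expression is negative, because
\[
\lambda^2(1-\rho/\rho_*)\ge4\kappa IM(\rho_*-\rho)>4\kappa I^2\rho .
\]
In the setting of Theorem \ref{T3}, we use \eqref{Elip} in place of Lemma \ref{L2}(3) and obtain $\partial_\xi U\le-\sigma$. In both cases $\partial_\xi U\le-\sigma_0$ for some constant $\sigma_0>0$.

Take two points of $\Supp(\mu_t)$ and follow their characteristics $(\xi,\omega)$ and $(\xi',\omega')$ backward. They stay in the support. Since $|\partial_\omega U|\le PI$, we get for $t'<t$
\[
|\xi(t)-\xi'(t)|\le d\,e^{-\sigma_0(t-t')}+\frac{PI}{\sigma_0}|\omega-\omega'| .
\]
Letting $t'\to-\infty$ shows that $\Supp(\mu_t)$ is the graph of a $PI/\sigma_0$-Lipschitz function on $\Omega$.
\end{proof}

\subsection{A two-point estimate}
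From now on, the hypotheses of Theorem \ref{T3} are in force. Fix $\mu_0\in\mathcal C$, and use the points $z=(x,\omega)$ of the compact set $Z:=\Supp(\mu_0)$ as labels. For $\xi\in C(Z)$, let $\mu^\xi\in\mathcal P_2^\nu$ be the image of $\mu_0$ under $z\mapsto(\Phi^{-1}(\xi(z)),\omega)$, and set
\[
\mathcal U(\xi)(z):=U[\mu^\xi](\xi(z),\omega),\qquad\osc\xi:=\max\xi-\min\xi .
\]
Note that $W_1(\mu^\xi,\mu^\eta)\le\|\xi-\eta\|_\infty$.

\begin{lemma}\label{L3}
Let $\xi,\eta\in C(Z)$ satisfy $\osc\xi\le d$ and $\osc\eta\le d$. Put $R:=\|\xi-\eta\|_\infty$, and suppose that $(\xi-\eta)(z_\pm)=\pm R$ for some $z_\pm\in Z$. Set
\[
U_\pm:=\mathcal U(\eta)(z_\pm),\qquad\Delta_\pm:=\mathcal U(\xi)(z_\pm)-U_\pm .
\]
Then we have:
\begin{enumerate}
\item $U_\pm\ge A/2$ and $|U_+-U_-|\le2\kappa Id$.
\item $\Delta_+-\Delta_-\le2(-\lambda+md+L_0)R$ and $|\Delta_++\Delta_-|\le4P\kappa MR$.
\end{enumerate}
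\end{lemma}

\begin{proof}
(1) The lower bound follows from Lemma \ref{L2}(3),(4). By Lemma \ref{L2}(1),(3), \eqref{wint} and \eqref{aux},
\[
|U_+-U_-|\le2PI\rho+\Lambda d+\frac m2d^2\le(\lambda+\Lambda)d\le2\kappa Id .
\]

(2) For $s\in[0,1]$, put $\zeta_s:=(1-s)\eta+s\xi$, so that $\osc\zeta_s\le d$. Write $V_s:=V[\mu^{\zeta_s}]$, $w_s:=w_{\mu^{\zeta_s}}$ and $\zeta_s^\pm:=\zeta_s(z_\pm)$. The functions $\phi_\pm(s):=V_s(\zeta_s^\pm)$ are Lipschitz, and
\[
\phi_\pm(s+h)-\phi_\pm(s)=\pm hR\,\partial_\xi V_s(\zeta_s^\pm)+(V_{s+h}-V_s)(\zeta^\pm_{s+h})+o(h).
\]
By Lemma \ref{L2}(2), the function $V_{s+h}-V_s$ is bounded by $P\kappa MR|h|$ and has Lipschitz constant at most $mR|h|$. Together with Lemma \ref{L2}(1), this gives, for almost every $s$,
\begin{align*}
\phi_+'-\phi_-'&\le-2\Lambda R+mR\big(w_s(\zeta_s^+)+w_s(\zeta_s^-)+|\zeta_s^+-\zeta_s^-|\big),\\
|\phi_+'+\phi_-'|&\le mR\big(w_s(\zeta_s^+)+w_s(\zeta_s^-)\big)+2P\kappa MR .
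\end{align*}
The three mutual distances of three real numbers add up to twice their diameter. We apply this to $\zeta_s^+,\zeta_s^-,\zeta_s(z)$, integrate in $z$, and use \eqref{w} to obtain
\[
w_s(\zeta_s^+)+w_s(\zeta_s^-)+|\zeta_s^+-\zeta_s^-|\le2d .
\]
Now integrate in $s$. By \eqref{Elip}, the term $E$ contributes at most $L_0R$ in absolute value to each of $\Delta_\pm$. This proves the first inequality, and also
\[
|\Delta_++\Delta_-|\le2(md+L_0+P\kappa M)R .
\]
Finally, $md+L_0\le\hat md+PL\rho=\lambda-\sigma\le P\kappa M$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Proposition \ref{Pgraph} gives $\mu_s^*=(G_s\otimes\Id)_\sharp\nu$. The flow preserves $\omega$ and transports supports, so each $s\mapsto G_s(\omega)$ is a characteristic of $\mu^*$. By periodicity, these characteristics have uniformly bounded speed. Let $X(t,z)$ be the characteristic of $\mu$ starting at $z=(x,\omega)\in Z$, and put
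\[
\xi_t(z):=\Phi(X(t,z)),\qquad\eta_s(z):=\Phi(G_s(\omega)).
\]
Then $\partial_t\xi_t=\mathcal U(\xi_t)$ and $\partial_s\eta_s=\mathcal U(\eta_s)\ge A/2$. By Proposition \ref{Pdisp}, $\osc\eta_s\le d$ for all $s$, and $\osc\xi_t\le d$ for $t\ge t_0$. Below, $C$ denotes constants independent of $\mu_0$. Gr\"onwall's lemma, $(\mathcal A_1)$ and $(\mathcal A_2)$ give
\begin{equation}\label{short}
\|\xi_t-\eta_t\|_\infty\le Pe^{\kappa(I+M)t}\epsilon_0\le C\epsilon_0,\qquad0\le t\le t_0 .
\end{equation}

\medskip
\noindent$\bullet$ Step A (Change of time): The function
\[
H(t,s):=\max(\xi_t-\eta_s)+\min(\xi_t-\eta_s)
\]
is locally Lipschitz, and $H(t,s')\le H(t,s)-A(s'-s)$ for $s'>s$. Hence $H(t,\vartheta(t))=0$ defines a locally Lipschitz function $\vartheta$. Put
\[
u_t:=\xi_t-\eta_{\vartheta(t)},\qquad R(t):=\max u_t=-\min u_t .
\]
By \eqref{short}, we have $|\vartheta(t_0)-t_0|\le C\epsilon_0$ and $R(t_0)\le C\epsilon_0$.

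\medskip
\noindent$\bullet$ Step B (Contraction): Let $t>t_0$ be a point where both $R$ and $\vartheta$ are differentiable. Choose $z_\pm$ with $u_t(z_\pm)=\pm R(t)$. The functions $t'\mapsto R(t')\mp u_{t'}(z_\pm)$ are nonnegative and vanish at $t$, so their derivatives vanish there. In the notation of Lemma \ref{L3}, applied to $\xi_t$ and $\eta_{\vartheta(t)}$, this reads
\[
\pm\dot R=\Delta_\pm-(\dot\vartheta-1)U_\pm .
\]
Adding the two identities gives
\begin{equation}\label{clock}
|\dot\vartheta-1|=\frac{|\Delta_++\Delta_-|}{U_++U_-}\le\frac{4P\kappa M}{A}R .
\end{equation}
Subtracting them, and using \eqref{clock}, \eqref{mhat} and \eqref{root}, gives
\[
\dot R\le\big(-\lambda+md+L_0+4kP\kappa Md\big)R\le(-\lambda+\hat md+PL\rho)R=-\sigma R .
\]
Hence $R(t)\le C\epsilon_0e^{-\sigma t}$ for $t\ge t_0$.

\medskip
\noindent$\bullet$ Step C (Asymptotic phase and uniqueness): By \eqref{clock}, $\vartheta(t)-t$ converges to a number $\theta$, with
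\[
|\theta|\le C\epsilon_0,\qquad|\vartheta(t)-t-\theta|\le C\epsilon_0e^{-\sigma t}\quad(t\ge t_0).
\]
Since $\partial_s\eta_s$ is bounded, we get $\|\xi_t-\eta_{t+\theta}\|_\infty\le C\epsilon_0e^{-\sigma t}$ for $t\ge t_0$. For $t\le t_0$, the same bound follows from \eqref{short}. As $\Phi^{-1}$ is $1$-Lipschitz, this proves (2).

Suppose now that $\mu$ is periodic. Since $x_c[\mu_t]-x_c[\mu^*_{t+\theta}]\to0$, the solutions $\mu$ and $\mu^*$ have the same period. Then $W_1(\mu_t,\mu^*_{t+\theta})$ is periodic and tends to zero, so it vanishes. This proves (1). \qed

\section{Optimality of the hypotheses}\label{sec:6}

In this section, we construct three examples. They use the functionals
\[
\Sigma(\mu):=\min_{s\in\R}\int|x-s|\,d\mu,\qquad S(\mu):=\iint|x-y|\,\mu(dx,d\omega)\,\mu(dy,d\omega'),
\]
which are respectively $1$-Lipschitz and $2$-Lipschitz for $W_1$. In the first two examples $\nu=\frac12(\delta_{\rho}+\delta_{-\rho})$, and we write $\mu_t=\frac12(\mu_t^+\otimes\delta_\rho+\mu_t^-\otimes\delta_{-\rho})$.

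\subsection{Proof of Theorem \ref{T2}(1)}
The lower bound is Theorem \ref{T1}(2). For the upper bound, we fix $\rho>\rho_0$ and construct a field with no periodic solution.

\medskip
\noindent$\bullet$ Step A (The field): Put $a:=AB/(2\pi)$ and $J:=\min\{I,M\}$. Then $a\le J$ and $\rho_0=\kappa a^2/(4IM)$. For $\epsilon\in[0,1)$, $z\in\R$ and $v\ge0$, let
\[
g_\epsilon(z,v):=\Big(a-\frac{M-J}{1+\epsilon}\,v-J(|z|-\epsilon)_+\Big)_+ .
\]
This function is even in $z$ and vanishes for $|z|\ge1+\epsilon$. For $\epsilon>0$, let $\psi_\epsilon$ be a smooth even probability density supported in $[-\epsilon,\epsilon]$, and define
\[
h_\epsilon(z,v):=\int_0^z\big(g_\epsilon(\cdot,v)*\psi_\epsilon\big)(\zeta)\,d\zeta,\qquad h_0(z,v):=\int_0^zg_0(\zeta,v)\,d\zeta .
\]
Then $h_\epsilon$ is smooth and odd in $z$, and
\[
0\le\partial_zh_\epsilon\le a=\partial_zh_\epsilon(0,0),\qquad|\partial_z^2h_\epsilon|\le J .
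\]
Both $\partial_zh_\epsilon$ and $h_\epsilon$ are $(M-J)$-Lipschitz in $v$. For $h_\epsilon$, this follows from
\[
|h_\epsilon(z,v)-h_\epsilon(z,v')|\le\frac12\int_\R|g_\epsilon(\zeta,v)-g_\epsilon(\zeta,v')|\,d\zeta .
\]
Moreover $|g_\epsilon-g_0|\le(a+J)\epsilon$, and the convolution changes $g_\epsilon$ by at most $J\epsilon$. All these functions vanish for $|z|\ge3$, so $|h_\epsilon-h_0|\le9J\epsilon$.

Consider the field
\[
F[\mu](x,\omega):=A+I\omega-\kappa\int h_\epsilon\big(x-y,\Sigma(\mu)\big)\,\mu(dy,d\omega').
\]
The Lipschitz constants of $F$ and $\partial_xF$ in $\mu$ are at most $\kappa(a+M-J)$ and $\kappa(J+M-J)$, so $(\mathcal A_1)$ holds. Conditions $(\mathcal A_2)$ and $(\mathcal A_3)$ are immediate, and $f\equiv A$, $b\equiv-\kappa a$. Thus $F\in\mathcal F^\nu_{A,B,I,M}(\kappa)$.

\medskip
\noindent$\bullet$ Step B (The two populations separate): For any solution, put $\Gamma(t):=\int x\,d\mu_t^+-\int x\,d\mu_t^-$ and $v:=\Sigma(\mu_t)$. Since $h_\epsilon$ is odd,
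\[
\dot\Gamma=2I\rho-\kappa\iint h_\epsilon(x-y,v)\,\mu_t^+(dx)\,\mu_t^-(dy).
\]
The triangle inequality gives $\iint|x-y|\,d\mu_t^+d\mu_t^-\le2v$. The function $h_0(\cdot,v)$ is nondecreasing, and it is concave on $[0,\infty)$. By Jensen's inequality, the double integral in $\dot\Gamma$ is at most $h_0(2v,v)+9J\epsilon$. Furthermore,
\[
h_0(2v,v)=\max_{0\le z\le2v}\Big(az-(M-J)vz-\frac J2z^2\Big)\le\max_{z\ge0}\Big(az-\frac M2z^2\Big)=\frac{a^2}{2M}.
\]
Therefore $\dot\Gamma\ge2I(\rho-\rho_0)-9\kappa J\epsilon$, which is positive for small $\epsilon$. Along a periodic solution $\Gamma$ would be periodic, so there is none. \qed

\begin{remark}\label{Rexact}
Suppose that $b$ is constant, as it is when $F$ commutes with all translations. Then $p\equiv1$, and the proof of Theorem \ref{T1}(2) works with $P=1$, $m=\hat m=\kappa M$, $d_*=\lambda/(\kappa M)$, and $\rho_0$ in place of $\rho_*$. Indeed, $q(d_\rho)=0$ still gives $y\le d_\rho$, and $\dot\ell\ge A-5\lambda/4$ is positive if $\kappa B<8\pi/5$. The example above has constant $b$. So in this subclass the threshold is exactly $\rho_0$, endpoint included, for every $\kappa<8\pi/(5B)$.
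\end{remark}

\subsection{Proof of Theorem \ref{T2}(2)}
Let $\kappa\ge32$ and $\rho=5e^{-\kappa}$. Choose an odd $C^2$ function $h$ with $h(z)=z$ on $[-1,1]$, $|h|\le2$, $0\le h'\le1$ and $|h''|\le1$. Put $\beta(s):=1+4\cos s$ and
\[
F[\mu](x,\omega):=1+\omega-\kappa S(\mu)-\kappa\beta(x_c[\mu])\int h(x-y)\,\mu(dy,d\omega').
\]
Then $f\equiv1$ and $b=-\kappa\beta$. The hypotheses hold with $A=1$, $B=2\pi$, $I=5$ and $M=2+8+5$. Every solution satisfies $\dot x_c=1-\kappa S(\mu_t)\le1$. Suppose that there is a periodic solution. After a shift by a multiple of $2\pi$, we may assume $x_c(0)<-\frac12$.

\medskip
\noindent$\bullet$ Step A (Two time intervals): Let $t_2$ be the first positive time with $x_c=\pi+\frac12$, and let $t_1$ be the last time before $t_2$ with $x_c=-\frac12$. Then $t_2-t_1>2$. Since $\dot x_c(t_i)\ge0$, we have $S(\mu_{t_i})\le1/\kappa$. Since $\dot x_c\le1$, we have
\[
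\beta(x_c)\ge2\ \text{ on }\mathcal I_1:=[t_1,t_1+1],\qquad\beta(x_c)\le-2\ \text{ on }\mathcal I_2:=[t_2-1,t_2].
\]
For a characteristic $X$, put $n_t(X):=\int|X(t)-y|\,d\mu_t$. By averaging over $\mu_0^\pm$, we find characteristics $X_\pm$ of frequencies $\pm\rho$ such that
\[
n_{t_1}(X_\pm)+n_{t_2}(X_\pm)\le4/\kappa .
\]
In particular, $u:=X_+-X_-$ satisfies $|u(t_i)|\le8/\kappa$ for $i=1,2$.

Since $h$ is nondecreasing, the distance between two characteristics has derivative at most $2\rho$ on $\mathcal I_1$ and at least $-2\rho$ on $\mathcal I_2$. Hence $n_t(X_\pm)\le4/\kappa+2\rho\le1/4$ on $\mathcal I_1\cup\mathcal I_2$. At these times, at least half of the mass lies within distance $1$ of both $X_+$ and $X_-$.

\medskip
\noindent$\bullet$ Step B (Exponential growth): We may therefore write
\[
\dot u=2\rho-\kappa\beta(x_c)\,c(t)\,u,
\]
where $0\le c\le1$ at all times and $c\ge1/2$ on $\mathcal I_1\cup\mathcal I_2$. Once $u$ is nonnegative, it remains so. If $u(t_2-1)\ge0$, then $\dot u\ge2\rho+\kappa u$ on $\mathcal I_2$. Otherwise $u<0$ on $\mathcal I_1$, and there $\frac{d}{dt}|u|\le-2\rho-\kappa|u|$. In either case,
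\[
\max_{i=1,2}|u(t_i)|\ge\frac{2\rho(e^\kappa-1)}{\kappa}>\frac8\kappa ,
\]
which is a contradiction. \qed

\subsection{Failure of uniqueness}
Let $\nu\ne\delta_0$ be even and supported in $[-\rho,\rho]$. Put $\bar\omega:=\int|\omega|\,d\nu$ and $\chi(s):=\min\{1,\max\{s,1/2\}\}$.

\begin{proposition}\label{Pnon}
The field
\[
F[\mu](x,\omega):=1-\kappa(x-x_c[\mu])+\omega\,\chi\big(\kappa\Sigma(\mu)/\bar\omega\big)
\]
satisfies $(\mathcal A_1)$--$(\mathcal A_5)$ with $A=I=1$, $B=2\pi$ and $M=1+\rho/\bar\omega$. Its periodic solutions are exactly the graph solutions
\[
G_t(\omega)=t+\theta+c\,\omega/\kappa,\qquad\theta\in\R,\quad c\in[1/2,1].
\]
In particular, there is a continuum of periodic orbits, and none is asymptotically orbitally stable.
\end{proposition}

\begin{proof}
The hypotheses are checked directly, with $f\equiv1$ and $b\equiv-\kappa$. For the displayed graphs, $\kappa\Sigma/\bar\omega=c=\chi(c)$, so they are solutions.

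Conversely, let $\mu$ be periodic. Since $\dot x_c=1$, its period is $2\pi$. Put $\chi_t:=\chi(\kappa\Sigma(\mu_t)/\bar\omega)$, and let $c(t)\in[1/2,1]$ be the periodic solution of $\dot c=\kappa(\chi_t-c)$. Along characteristics, $u:=x-x_c-c(t)\omega/\kappa$ satisfies $\dot u=-\kappa u$. Thus $\int u^2d\mu_t$ is periodic and tends to zero, so it vanishes. It follows that $\chi_t=\chi(c(t))=c(t)$, and hence $c$ is constant.
\end{proof}

For the uniform law on $[-\rho,\rho]$ we have $M=3$, independently of $\rho$ and $\kappa$. So no smallness condition on $\rho$ and $\kappa$ can give uniqueness under $(\mathcal A_1)$--$(\mathcal A_5)$ alone. For $\nu=\frac12(\delta_\rho+\delta_{-\rho})$, condition $(\mathcal A_6)$ holds with $L\rho=\kappa=\lambda$. Theorem \ref{T3} requires $L\rho<\lambda e^{-\pi k}\sqrt{1-\rho/\rho_*}$, and this requirement is therefore sharp as $\kappa\to0$ and $\rho/\kappa\to0$.

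\section{Conclusion}\label{sec:7}

We have found the optimal range of frequencies in which the hypotheses of \cite{HHTY} force a periodic solution at weak coupling. We have also answered the questions of uniqueness and stability raised there, and extended existence to frequency distributions with unbounded support. Three problems remain open. First, for fixed $\kappa$ we determine $\rho_c(\kappa)$ only up to the factor $e^{-4\pi\kappa I/A}$, except in the subclass of Remark \ref{Rexact}. Second, our threshold is optimal for the class as a whole, and a particular field, such as the Winfree field, may lock in a larger range. Third, we prove nothing about the stability of the partially locked solutions of Theorem \ref{T4}, whose drifting oscillators are not controlled by the contraction of Section \ref{sec:5}.

\end{document}
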